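\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tE}{\tilde{\mathsf{E}}}
\newcommand{\tP}{\tilde P}
\newcommand{\tp}{\tilde p}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\tW}{\tilde{\mathsf{W}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\CN}{\mathcal{N}_{\mathbb C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\title{Gallager's Function at High SNR for General Non-Coherent Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
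\maketitle

\begin{abstract}
We derive the high signal-to-noise ratio (SNR) expansion of Gallager's function $E_0(\varrho)$ for single-antenna non-coherent fading channels. It holds for every $\varrho>0$, every fading process satisfying a tail condition, and arbitrary receiver side information. The leading term is $\varrho\log\log\mathrm{SNR}$, and the constant term is given by a R\'enyi entropy rate of the finely quantized fading. The quantization can be omitted for memoryless fading and for regular Gaussian fading, but not for all stationary ergodic fading.

For memoryless Ricean fading we compute the constant, reduce the error term to $O(1/\log\mathrm{SNR})$, and determine the limiting reliability function above the critical rate. For Rayleigh fading whose spectrum occupies a fraction $b$ of the band, the pre-log of $E_0(\varrho)$ is shown to be $\min\{b,\varrho(1-b)\}$.
\end{abstract}

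\section{Introduction}

This paper studies the function $E_0(\varrho)$, from which the random coding exponent is computed, on fading channels whose realization is unknown to the receiver. Its value at $\varrho=1$ is the cut-off rate $R_0$. For memoryless Ricean fading of specular component $d$, Lapidoth and Miliou \cite{LMi} proved that
\begin{equation}\label{eq:old}
R_0=\log\log\mathrm{SNR}+\frac{|d|^2}{2}-\log(2\pi)-2\log \mathrm{I}_0\Bigl(\frac{|d|^2}{4}\Bigr)+o(1),
\end{equation}
where $\mathrm I_0$ is the modified Bessel function. For $d=0$ they also treated Gaussian side information. Much more is known about capacity. Lapidoth and Moser \cite{LMo} showed that it equals
\begin{equation}\label{eq:cap}
\log\log\mathrm{SNR}+\log\pi+\E[\log|H_1|^2]-h(\{H_k\})+o(1)
\end{equation}
for every stationary ergodic fading process $\{H_k\}$ of finite second moment and finite differential entropy rate $h(\{H_k\})$. Our aim is a result of comparable generality for $E_0(\varrho)$.

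Later work has dealt with the structure of the optimal inputs \cite{Gursoy}, with the blocklengths needed at high SNR \cite{CV}, with the growth of Bhattacharyya distances \cite{God}, and with duality and sphere packing on general memoryless channels \cite{Nak}. To our knowledge the expansions of \cite{LMi} have not been sharpened, nor extended to other values of $\varrho$, other fading laws, or fading with memory.

The remainder of this section fixes the notation. Section~\ref{sec:bounds} proves two bounds that hold for every fading law and blocklength. Section~\ref{sec:results} states the asymptotic results, and Section~\ref{sec:der} derives them.

\subsection{The Channel and Its Gallager Function}

The channel is
\[
Y_k=H_kx_k+Z_k,\qquad k=1,\dots,n,
\]
where the $Z_k$ are IID $\CN(0,1)$. The receiver also observes side information $S$, which takes values in a standard Borel space and may depend on $n$. The pair $(\bH,S)$, the noise, and the input are independent. Boldface denotes $n$-vectors, which are multiplied and divided componentwise. A codeword is \emph{admissible} if $\max_k|x_k|^2\le\Es$ (peak constraint) or if $\|\bx\|^2\le n\Es$ (average constraint), so $\Es$ is the SNR. The channel is \emph{memoryless} if $S=(S_1,\dots,S_n)$ and the pairs $(H_k,S_k)$ are IID.

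Throughout, $\varrho>0$ and $\alpha=1/(1+\varrho)$. If $w(\by|\bx,s)$ is the channel density and $\Q$ is an input law, set
\[
E_0^{(n)}(\varrho,\Q)=-\log\E\int\Bigl(\int w(\by|\bx,S)^\alpha\dd\Q(\bx)\Bigr)^{1+\varrho}\dd\by
\]
and
\[
E_0(\varrho,\Es)=\varliminf_{n\to\infty}\frac1n\sup_\Q E_0^{(n)}(\varrho,\Q),
\]
the supremum being over laws on admissible codewords. The reliability function is $E(R,\Es)=\varliminf_n-\frac1n\log P_{\rm e}(n,R)$, where $P_{\rm e}(n,R)$ is the least average error probability attainable with $\lceil e^{nR}\rceil$ admissible codewords. Gallager's bound \cite[Thm.~5.6.1]{Gal} gives
\begin{equation}\label{eq:gal}
E(R,\Es)\ge E_0(\varrho,\Es)-\varrho R,\qquad 0<\varrho\le1.
\end{equation}

Let $\W_\bx$ be the law of $(\mathbf Y,S)$ given $\bx$. The duality bound \cite[Prop.~1]{LMi} states that, for any output law $\R$, the function $E_0^{(n)}(\varrho,\Q)$ is at most the $\Q$-average of $-(1+\varrho)\log\int(\mathrm d\W_\bx)^\alpha(\mathrm d\R)^{1-\alpha}$. By Jensen's inequality it follows that, for any auxiliary channel $\tW$,
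\begin{equation}\label{eq:dual}
E_0^{(n)}(\varrho,\Q)\le\int\bigl\{D(\tW_\bx\|\W_\bx)+\varrho D(\tW_\bx\|\R)\bigr\}\dd\Q(\bx).
\end{equation}

In \cite{LMi} the function $E_0$ is defined by Gallager's single-letter cost-constrained formula. Our memoryless expansions (Theorems~\ref{th:plain}(a) and~\ref{th:rice}) hold for that definition too. Indeed, their lower bounds use IID inputs with $\E|X|^2\le\Es$, and their upper bounds estimate the integrand of \eqref{eq:dual}, for $n=1$, by a nondecreasing affine function of $|x|^2$.

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, on $\Es$, or on the parameters $\delta$ and $t$ below.

\subsection{R\'enyi Entropy on the Punctured Plane}

Without additive noise, fading acts by translation on the multiplicative group $\mathbb C\setminus\{0\}$, as noise does in the unconstrained additive channels of \cite{Pol,AB}. We therefore use the Haar measure $\mathrm d\nu(v)=\mathrm dv/(\pi|v|^2)$, and write $\nu$ also for its $n$-fold product. Put
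\[
\lambda(v)=\bigl|\log|v|^2\bigr|,\qquad\Lambda(\bv)=\sum_{k=1}^n\lambda(v_k),
\]
and note that $\int e^{-t\lambda}\dd\nu=2/t$ for $t>0$.

Let $(\bV,S)$ have law $P$, and let $p(\bv|s)$ be the $\nu$-density of the absolutely continuous part of the conditional law of $\bV$. Define
\begin{equation}\label{eq:Phi}
\Phi_t(\bV)=\E\Bigl[\Bigl(\int p(\bv|S)^\alpha e^{t\Lambda(\bv)}\dd\nu(\bv)\Bigr)^{1+\varrho}\Bigr],\qquad\Phi=\Phi_0.
\end{equation}
Thus $\varrho^{-1}\log\Phi(\bV)$ is Arimoto's conditional R\'enyi entropy \cite{Ari} of order $\alpha$, taken relative to $\nu$. By H\"older's inequality, $\log\Phi_t$ is convex in $t$, $\log\Phi$ is convex in $\varrho$, and for every conditional probability density $g$ with respect to $\nu$,
\begin{equation}\label{eq:holder}
\Phi_t(\bV)\le\E\bigl[e^{(1+\varrho)t\Lambda(\bV)}g(\bV|S)^{-\varrho}\bigr].
\end{equation}

Suppose $0<\Phi<\infty$ and let $A(s)=\int p(\bv|s)^\alpha\dd\nu(\bv)$. Under the \emph{tilted law} $\tP$, the side information has law $A^{1+\varrho}\dd P_S/\Phi$ and $\bV$ has conditional density $\tp=p^\alpha/A$. Then $\mathrm d\tP/\mathrm dP=\tp^{-\varrho}/\Phi$ holds $\tP$-almost surely. Jensen's inequality gives
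\begin{equation}\label{eq:tight}
(1+\varrho)\theta\,\tE[\Lambda(\bV)]\le\log(\Phi_\theta/\Phi),\qquad\theta>0.
\end{equation}
If $\tE[\Lambda(\bV)]$ is finite then the entropy of $\tp$ is bounded above, and
\begin{equation}\label{eq:var}
D(\tP\|P)+\varrho\,\tE[\log\tp(\bV|S)]=-\log\Phi(\bV)
\end{equation}
with both terms finite.

Finally, for $Z\sim\CN(0,1)$ and $0<\kappa<1$,
\begin{equation}\label{eq:neg}
\sup_{u>0}\E|1+uZ|^{-2\kappa}<\infty,\qquad\lim_{u\to0}\E|1+uZ|^{-2\kappa}=1.
\end{equation}
This is because the density of $1+uZ$ on the disc $|z|\le1/2$ is at most $e^{-1/(4u^2)}/(\pi u^2)$.

\section{Finite-Blocklength Bounds}\label{sec:bounds}

For the upper bound we use \eqref{eq:dual} with an auxiliary channel in which the fading follows a different law. The same channel yields a converse for codes, by the change of measure of \cite{Har}.

\begin{proposition}\label{pr:up}
Let $\Es\ge1$, $0<t\le1$, and $N=\log(\Es/t)+3/t$. Let $\bV$ be jointly distributed with $(\bH,S)$ so that $|V_k-H_k|\le2/\Es$ for all $k$, and let $P$ be the law of $(\bV,S)$. Let $\tP$ be any law with a conditional $\nu$-density $\tp$ for which $D(\tP\|P)$ and $\tE[\Lambda(\bV)]$ are finite. Set
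\begin{align*}
\imath&=\log\tp(\bV|S)+n\log N+nt+t\Lambda(\bV),\\
D'&=D(\tP\|P)+n(2t+8/\Es).
\end{align*}
Then every law $\Q$ on admissible codewords satisfies
\begin{equation}\label{eq:up}
E_0^{(n)}(\varrho,\Q)\le D'+\varrho\,\tE[\imath].
\end{equation}
Moreover, the average error probability $P_{\rm e}$ of any code with $M$ admissible codewords satisfies, for all real $\xi$,
\begin{equation}\label{eq:conv}
\bigl(\tP[\imath\le\xi]-e^\xi/M\bigr)\log(1/P_{\rm e})\le D'+\log2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta(z)=z$ if $|z|^2>t$ and $\zeta(z)=0$ otherwise. Let $\tW_\bx$ be the law of $(\zeta(\bV\bx)+\mathbf Z,S)$ when $(\bV,S)\sim\tP$ is independent of $\mathbf Z$. Adjoin $\bH$ with its original conditional law given $(\bV,S)$. Since $|\zeta(V_kx_k)-H_kx_k|\le\sqrt t+2|x_k|/\Es$, the chain rule and data processing give
\[
D(\tW_\bx\|\W_\bx)\le D(\tP\|P)+2nt+8\|\bx\|^2/\Es^2\le D'.
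\]

Let $\R_1$ be the probability measure on $\mathbb C$ with an atom of mass $2/(tN)$ at zero and with $\nu$-density $N^{-1}\min\{1,(\Es/|z|^2)^t\}$ on $|z|^2>t$. For $x\in\mathbb C$ define the measure
\[
\mathrm d\sigma_x(v)=N^{-1}e^{-t|x|^2/\Es-t\lambda(v)}\dd\nu(v).
\]
Its image under $v\mapsto\zeta(vx)$ is at most $\R_1$. At zero this holds because the total mass of $\sigma_x$ is at most $2/(tN)$. Elsewhere it holds because $\nu$ is invariant and $\log^+(|vx|^2/\Es)\le\lambda(v)+|x|^2/\Es$.

Put $\sigma=\sigma_{x_1}\times\dots\times\sigma_{x_n}\times\tP_S$ and $\R=(\R_1*\CN(0,1))^n\times\tP_S$. The random transformation that takes $\tP$ to $\tW_\bx$ takes $\sigma$ to a measure that is at most $\R$. By the log-sum inequality,
\[
D(\tW_\bx\|\R)\le\tE\Bigl[\log\frac{\mathrm d\tP}{\mathrm d\sigma}\Bigr],
\qquad\text{where}\quad
\log\frac{\mathrm d\tP}{\mathrm d\sigma}=\imath-nt+\frac{t\|\bx\|^2}{\Es}\le\imath .
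\]
Now \eqref{eq:up} follows from \eqref{eq:dual}.

On $\{\imath\le\xi\}$ we have $\tP\le e^\xi\sigma$. Hence $\tW_\bx(\mathcal D)\le\tP[\imath>\xi]+e^\xi\R(\mathcal D)$ for each decoding set $\mathcal D$. Averaging over the messages, the error probability under $\tW$ is at least $\tP[\imath\le\xi]-e^\xi/M$. Data processing applied to the error event yields \eqref{eq:conv}.
\end{proof}

We shall apply the proposition with $t=(\log\Es)^{-1/2}$, so that $\log N=\log\log\Es+o(1)$. If $\tP$ is the tilted law and $\tE[\Lambda(\bV)]\le Cn$, then \eqref{eq:var} and \eqref{eq:up} give
\begin{equation}\label{eq:up2}
\frac1nE_0^{(n)}(\varrho,\Q)\le\varrho\log\log\Es-\frac1n\log\Phi(\bV)+o(1),
\end{equation}
where $o(1)\to0$ as $\Es\to\infty$, \emph{uniformly in $n$}.

For the lower bound we use the log-uniform inputs of \cite{LMo,LMi}.

\begin{proposition}\label{pr:low}
Let $X_1,\dots,X_n$ be IID under $\Q$ and $\nu$-uniform on $a_0\le|x|^2\le a_1$. With $L=\log(a_1/a_0)$,
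\[
E_0^{(n)}(\varrho,\Q)\ge n\varrho\log L-\log\Phi(\bH+\mathbf Z/\mathbf X).
\]
\end{proposition}

\begin{proof}
Fix $S=s$. Let $q$, $p_\bx$, and $p$ be the $\nu$-densities of $\mathbf X$, of $\bH+\mathbf Z/\bx$, and of $\bH+\mathbf Z/\mathbf X$. Then $q=L^{-n}$ on its support, and the output has $\nu$-density $p_\bx(\by/\bx)$. Gallager's function does not depend on the reference measure on the output, so we may use $\nu$. Its inner integral is then
\[
G(\by)=\int q(\bx)p_\bx(\by/\bx)^\alpha\dd\nu(\bx)=\int q(\by/\bv)p_{\by/\bv}(\bv)^\alpha\dd\nu(\bv).
\]
Minkowski's integral inequality in $L^{1+\varrho}(\nu)$ gives
\[
\|G\|_{1+\varrho}\le\int\Bigl(\int q(\bx)^{1+\varrho}p_\bx(\bv)\dd\nu(\bx)\Bigr)^\alpha\dd\nu(\bv)=L^{-n\varrho\alpha}\int p^\alpha\dd\nu .
\]
Raise this to the power $1+\varrho$ and average over $S$.
\end{proof}

Unless stated otherwise we take $a_0=\log\Es$ and $a_1=\Es$. This input meets both constraints, and $\log L=\log\log\Es+o(1)$.

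\section{Fading Channels at High SNR}\label{sec:results}

Except where we distinguish between them, the results hold under both power constraints. We seek the limit
\[
\chi(\varrho)=\lim_{\Es\to\infty}\bigl\{E_0(\varrho,\Es)-\varrho\log\log\Es\bigr\}.
\]
In the absence of side information, the constant in \eqref{eq:cap} is minus the Shannon entropy rate of the fading relative to $\nu$. This suggests the formula
\begin{equation}\label{eq:plain}
\chi(\varrho)=-\varlimsup_{n\to\infty}\frac1n\log\Phi(\bH).
\end{equation}
In general it needs a correction, because $\Phi$ is sensitive to rare fading patterns that are too fine to be resolved at any fixed SNR.

Partition $\mathbb C$ into squares $B_j$ of side $\delta$, centered at the points $\delta j$, $j\in\mathbb Z+i\mathbb Z$. Obtain $\bH^\delta$ by replacing each $H_k$ with a point drawn independently and uniformly from the square that contains it. Our main result requires neither stationarity nor a fading density.

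\begin{theorem}\label{th:main}
Suppose that, for some $\kappa>0$ and all $n$,
\begin{equation}\label{eq:tail}
\E\prod_{k=1}^n\max\bigl\{|H_k|^{2\kappa},|H_k|^{-2\kappa}\bigr\}\le C^n .
\end{equation}
Then for any side information and every $\varrho>0$ the limit $\chi(\varrho)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{eq:main}
\chi(\varrho)=-\lim_{\delta\to0}\varlimsup_{n\to\infty}\frac1n\log\Phi(\bH^\delta).
\end{equation}
In particular, the limit in $\delta$ exists.
\end{theorem}

We call the fading \emph{regular Gaussian} if $S=(S_1,\dots,S_n)$, if $\{(H_k-d,S_k)\}$ is a stationary circularly symmetric Gaussian process for some $d\in\mathbb C$, and if
\[
\eps^2=\operatorname{Var}\bigl(H_0\bigm|\{H_k\}_{k<0},\{S_k\}_{k\in\mathbb Z}\bigr)>0 .
\]
The side information may be trivial. The next theorem does not assume \eqref{eq:tail}.

\begin{theorem}\label{th:plain}
Fix $\varrho>0$.
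\begin{enumerate}
\item[(a)] Formula \eqref{eq:plain} holds for every memoryless channel with $\E[\lambda(H_1)^q]<\infty$ for some $q>\varrho$. It then reads $\chi(\varrho)=-\log\Phi(H_1)$.
\item[(b)] It holds, with a finite value, for all regular Gaussian fading.
\item[(c)] No moment of order $q<\varrho$ suffices in (a). The formula also fails for some stationary ergodic fading of finite differential entropy rate with $1\le|H_k|^2\le e$.
\end{enumerate}
\end{theorem}

For example, for regular Rayleigh fading ($d=0$) without side information, \eqref{eq:A} below gives
\[
\chi(\varrho)=\varrho\log\frac1{\eps^2}-\log(1+\varrho)-(1+\varrho)\varlimsup_{n\to\infty}\frac1n\log\E\prod_{k=1}^n|H_k|^{-2\varrho/(1+\varrho)} .
\]

Consider next the memoryless Ricean channel of \cite{LMi}. Given $S_1$, the fading $H_1$ is $\CN(m,\eps^2)$, where $0<\eps^2\le1$ and the conditional mean $m$ is $\CN(d,1-\eps^2)$. Let ${}_1F_1$ denote the confluent hypergeometric function.

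\begin{theorem}\label{th:rice}
For the memoryless Ricean channel and all $\varrho>0$,
\begin{equation}\label{eq:rice}
\chi(\varrho)=-\log(1+\varrho)-\log\E\Bigl[\Bigl(\Gamma(\alpha)\,{}_1F_1\bigl(1-\alpha;1;-\alpha|m|^2/\eps^2\bigr)\Bigr)^{1+\varrho}\Bigr].
\end{equation}
Under the peak constraint,
\[
E_0(\varrho,\Es)=\varrho\log\log\Es+\chi(\varrho)+O\Bigl(\frac1{\log\Es}\Bigr),
\]
and under the average constraint,
\[
E_0(\varrho,\Es)=\varrho\log\log\Es+\chi(\varrho)+\varrho\,\frac{\log\log\Es}{\log\Es}+O\Bigl(\frac1{\log\Es}\Bigr).
\]
\end{theorem}

Since ${}_1F_1(\frac12;1;-z)=e^{-z/2}\mathrm I_0(z/2)$, the case $\varrho=\eps=1$ gives \eqref{eq:old} with a quantified error. The two constraints, which \eqref{eq:old} does not distinguish, differ in the third term.

The function $\chi$ also governs the best codes at a bounded distance from capacity.

\begin{theorem}\label{th:rel}
Let the fading satisfy \eqref{eq:tail} or be regular Gaussian, and suppose that $\chi$ is finite and differentiable on $(0,1]$. Then for every $r>\chi'(1)$,
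\[
\lim_{\Es\to\infty}E(\log\log\Es+r,\Es)=\sup_{0<\varrho\le1}\{\chi(\varrho)-\varrho r\}.
\]
The hypothesis on $\chi$ holds for every memoryless channel that satisfies \eqref{eq:tail} and has a conditional fading density.
\end{theorem}

For memoryless Rayleigh fading without side information, \eqref{eq:rice} becomes $\chi(\varrho)=-\log(1+\varrho)-(1+\varrho)\log\Gamma(\alpha)$. The theorem then covers all rates within $\chi'(0)-\chi'(1)=\frac12(\log4\pi-1-\gamma)\approx0.477$ nats of capacity, $\gamma$ being Euler's constant. We do not determine the reliability function at lower rates, and we do not prove differentiability in the presence of memory.

When the fading is not regular the growth can be logarithmic.

\begin{theorem}\label{th:prelog}
Let $\{H_k\}$ be stationary circularly symmetric Gaussian of zero mean and unit variance, with no side information. Let $F$ be its spectral distribution function on $[-\frac12,\frac12]$, and let $b$ be the Lebesgue measure of $\{F'>0\}$. Then
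\[
\lim_{\Es\to\infty}\frac{E_0(\varrho,\Es)}{\log\Es}=\min\{b,\ \varrho(1-b)\}.
\]
\end{theorem}

The peak-limited capacity has pre-log $1-b$ \cite{Lap}, whereas the cut-off rate has pre-log $\min\{b,1-b\}$. Thus for $b<1/2$ narrowing the spectrum raises the former and lowers the latter.

\section{Derivations for Fading Channels}\label{sec:der}

\subsection{General Fading}

We prove Theorem~\ref{th:main}, and may assume $\kappa<1$. Let $\bV$ be either $\bH^\delta$ with $\delta\le1$, or $\bH+\mathbf Z/\mathbf X$ with $a_0\ge1$. Given $\bH$, its components are independent and
\begin{equation}\label{eq:mom}
\E\bigl[e^{\kappa\lambda(V_k)}\bigm|\bH\bigr]\le Ce^{\kappa\lambda(H_k)} .
\end{equation}
Only the negative moment needs comment. For $\bH+\mathbf Z/\mathbf X$ use \eqref{eq:neg}. For $\bH^\delta$, either $|H_k|\ge3\delta$ and $|V_k|\ge|H_k|/2$, or else the conditional mean of $|V_k|^{-2\kappa}$ is at most $C\delta^{-2\kappa}\le C|H_k|^{-2\kappa}$. Apply \eqref{eq:holder} with $\theta=\kappa/(1+2\varrho)$ and $g=(\theta/2)^ne^{-\theta\Lambda}$. By \eqref{eq:tail} and \eqref{eq:mom},
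\begin{equation}\label{eq:weight}
\Phi_\theta(\bV)\le e^{Cn}.
\end{equation}
Write $\phi(\delta)=\varlimsup_n\frac1n\log\Phi(\bH^\delta)$, so that $\phi(\delta)\le C$.

\subsubsection{Upper Bound}

Fix a real $u<\varlimsup_{\delta\to0}\phi(\delta)$. For every $\Es$ there are a $\delta\le1/\Es$ and infinitely many $n$ with $\Phi(\bH^\delta)\ge e^{nu}$. For these $n$, \eqref{eq:tight} and \eqref{eq:weight} give $\tE[\Lambda]\le Cn$, so \eqref{eq:up2} applies to $\bV=\bH^\delta$. As $u$ is arbitrary,
\begin{equation}\label{eq:U}
\varlimsup_{\Es\to\infty}\{E_0(\varrho,\Es)-\varrho\log\log\Es\}\le-\varlimsup_{\delta\to0}\phi(\delta).
\end{equation}

\subsubsection{Lower Bound}

Let $P(\bj|s)$ be the conditional probability that $H_k\in B_{j_k}$ for all $k$, and let $\mu(j)=1/(\pi(1+|j|^2))$. If $U$ is uniform on the centered unit square, the function $A$ associated with $\bH^\delta$ satisfies, by Jensen's inequality,
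\begin{equation}\label{eq:cells}
A(s)=\sum_\bj P(\bj|s)^\alpha\prod_k\E\bigl[(\pi|j_k+U|^2)^{\alpha-1}\bigr]\ge\sum_\bj P(\bj|s)^\alpha\prod_k\mu(j_k)^{1-\alpha}.
\end{equation}
Fix $0<t<1$. Appendix~\ref{app:cell} shows that for all sufficiently small $\delta$ and all $j$,
\begin{equation}\label{eq:cell}
\int\exp\Bigl\{-\frac{\dist(v,B_j)}{\varrho\delta^2}-t\lambda(v)\Bigr\}\dd\nu(v)\le e^t\mu(j).
\end{equation}
Fix such a $\delta$, and let $\Es$ be so large that $\E\exp\{|Z_1/X_1|/\delta^2\}\le e^t$.

Let $p(\bv|\bj,s)$ be the $\nu$-density of $\bV=\bH+\mathbf Z/\mathbf X$ given $S=s$ and given the squares containing $\bH$. Put $\Delta(\bv)=\sum_k\dist(v_k,B_{j_k})/\delta^2$. Since $\dist(V_k,B_{j_k})\le|Z_k/X_k|$, H\"older's inequality and \eqref{eq:cell} give
\begin{align*}
\int p(\bv|\bj,s)^\alpha e^{-t\Lambda}\dd\nu
&\le\Bigl(\int p(\bv|\bj,s)e^{\Delta}\dd\nu\Bigr)^\alpha\Bigl(\int e^{-\Delta/\varrho-t\Lambda}\dd\nu\Bigr)^{1-\alpha}\\
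&\le e^{nt}\prod_k\mu(j_k)^{1-\alpha}.
\end{align*}
Also $p(\bv|s)^\alpha\le\sum_\bj P(\bj|s)^\alpha p(\bv|\bj,s)^\alpha$. Comparing with \eqref{eq:cells}, we obtain
\[
\Phi_{-t}(\bV)\le e^{(1+\varrho)nt}\,\Phi(\bH^\delta).
\]
Log-convexity between $-t$ and $\theta$, together with \eqref{eq:weight}, removes the weight:
\[
\varlimsup_{n\to\infty}\frac1n\log\Phi(\bV)\le\frac{\theta}{\theta+t}\bigl(\phi(\delta)+(1+\varrho)t\bigr)+\frac{Ct}{\theta+t}.
\]
Use Proposition~\ref{pr:low}, and let $\Es\to\infty$, then $\delta\to0$, then $t\to0$. This gives
\[
\varliminf_{\Es\to\infty}\{E_0(\varrho,\Es)-\varrho\log\log\Es\}\ge-\varliminf_{\delta\to0}\phi(\delta).
\]
Together with \eqref{eq:U}, this shows that both limits exist and satisfy \eqref{eq:main}. \qed

\subsection{Memoryless Fading}

We prove Theorem~\ref{th:plain}(a). Since $\Phi$ is multiplicative over independent pairs, we work with a single letter.

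\subsubsection{Upper Bound}

If $\Phi(H_1)=0$ there is nothing to prove. Otherwise construct the tilted law from the restriction of $p$ to $\{\lambda\le T\}$, with $T$ large. Its $n$-fold product has $\tE[\Lambda]\le nT$ and satisfies \eqref{eq:var} with the correspondingly truncated $\Phi$. Thus \eqref{eq:up2} holds with $\bV=\bH$ and the truncated $\Phi$. The latter increases to $\Phi(H_1)$, per letter, as $T\to\infty$.

\subsubsection{Lower Bound}

Let $p_\Es$ be the conditional density of $V=H_1+Z_1/X_1$. Gaussian smoothings of a finite measure converge almost everywhere, as the variance vanishes, to the density of its absolutely continuous part. Since $|X_1|^2\ge\log\Es$, it follows that $p_\Es\to p$ almost everywhere.

The set $\{\lambda\le T\}$ has measure $2T$, and the functions $p_\Es^\alpha$ are bounded in $L^{1+\varrho}(\nu)$, hence uniformly integrable on it. So $\int_{\lambda\le T}p_\Es^\alpha\dd\nu$ converges to $\int_{\lambda\le T}p^\alpha\dd\nu$, and it is bounded by $(2T)^{1-\alpha}$. On the complement, H\"older's inequality gives
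\[
\E\Bigl[\Bigl(\int_{\lambda>T}p_\Es^\alpha\dd\nu\Bigr)^{1+\varrho}\Bigr]\le\E[\lambda(V)^q]\Bigl(\int_{\lambda>T}\lambda^{-q/\varrho}\dd\nu\Bigr)^\varrho\le CT^{\varrho-q}.
\]
Here $\E[\lambda(V)^q]\le C$ because \eqref{eq:mom}, which does not rely on \eqref{eq:tail}, gives $(\lambda(V)-\lambda(H_1))^+$ exponential tails. Apply the triangle inequality in $L^{1+\varrho}(P_S)$ and let $T\to\infty$. We obtain $\varlimsup_\Es\Phi(V)\le\Phi(H_1)$, and Proposition~\ref{pr:low} completes the proof. \qed

\subsection{Regular Gaussian Fading}

We prove Theorem~\ref{th:plain}(b); part (c) is in Appendix~\ref{app:ex}. Given $S$, the vector $\bH$ is $\CN(\mathbf m,K)$, where $K$ is deterministic and $\eps^{2n}\le\det K\le C^n$. Denote its Lebesgue density by $f_K$. For any $g\ge0$,
\begin{equation}\label{eq:gauss}
\int f_K(\bv)^\alpha\prod_kg(v_k)\dd\bv=\frac{(\pi^n\det K)^{1-\alpha}}{\alpha^n}\,\E\prod_kg(G_k),\qquad\mathbf G\sim\CN(\mathbf m,K/\alpha).
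\end{equation}
The choice $g_0(v)=(\pi|v|^2)^{\alpha-1}$ gives
\begin{equation}\label{eq:A}
A(s)=\alpha^{-n\alpha}(\det K)^{1-\alpha}\,\E\prod_k|\sqrt\alpha\,G_k|^{-2(1-\alpha)}.
\end{equation}

Let $0<\theta<\min\{\alpha,1-\alpha\}$. Then $g_0e^{\theta\lambda}$ is integrable on the unit disc and bounded outside it. Given its predecessors, $G_k$ has a density bounded by $1/(\pi\eps^2)$. Successive conditioning in \eqref{eq:gauss} therefore gives $\Phi_\theta(\bH)\le e^{Cn}$. On the other hand, $\E|G_k|^2\le C$ after averaging over $S$, so Jensen's inequality in \eqref{eq:A} gives $\E[\log A(S)]\ge-Cn$. Hence
\begin{equation}\label{eq:two}
e^{-Cn}\le\Phi(\bH)\le\Phi_\theta(\bH)\le e^{Cn}.
\end{equation}
The upper bound follows from \eqref{eq:tight} and \eqref{eq:up2} with $\bV=\bH$.

For the lower bound we need Szeg\H{o}'s theorem \cite{GS}: if $K'$ is the $n\times n$ covariance matrix of a stationary process with spectral distribution function $F$, then
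\begin{equation}\label{eq:szego}
\frac1n\log\det(K'+\tau I)\to\int_{-1/2}^{1/2}\log(F'+\tau),\qquad\tau\ge0 .
\end{equation}
Apply it to the process $H_k-\E[H_k|\{S_l\}_{l\in\mathbb Z}]$, for which $K'\preceq K$ and $\int\log F'=\log\eps^2$. It shows that $\Delta_n=\log\det(I+\tau K^{-1})$ satisfies $\lim_{\tau\to0}\varlimsup_n\Delta_n/n=0$.

Let $\tau=1/a_0$. Given $\mathbf X$ and $S$, the covariance of $\bV=\bH+\mathbf Z/\mathbf X$ lies between $K$ and $K+\tau I$. The density of $\bV$ given $S$ is thus at most $e^{\Delta_n}f_{K+\tau I}$. Using \eqref{eq:gauss} twice,
\[
\int p(\bv|s)^\alpha\dd\nu\le e^{\Delta_n}\int f_K(\bv)^\alpha\prod_kg_\tau(v_k)\dd\bv,
\qquad g_\tau(v)=\E\,g_0\bigl(v+\sqrt{\tau/\alpha}\,Z\bigr).
\]
Fix $0<t<\theta$. By \eqref{eq:neg}, for small $\tau$ the ratio $g_\tau/g_0$ is at most $e^t$ where $|v|^2\ge\sqrt\tau$, and at most $C\le e^{t\lambda(v)}$ elsewhere. Consequently
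\[
\log\Phi(\bV)\le(1+\varrho)(\Delta_n+nt)+\log\Phi_t(\bH)\le(1+\varrho)\Delta_n+Cnt+\log\Phi(\bH),
\]
where the last step uses convexity in $t$ and \eqref{eq:two}. Apply Proposition~\ref{pr:low}, and let $n\to\infty$, then $\Es\to\infty$, then $t\to0$. \qed

\subsection{Memoryless Ricean Fading}

We prove Theorem~\ref{th:rice}. Formula \eqref{eq:rice} follows from Theorem~\ref{th:plain}, from \eqref{eq:A} with $n=1$, and from the Ricean moment formula
\[
\E|z+Z|^{-2(1-\alpha)}=\Gamma(\alpha)\,{}_1F_1(1-\alpha;1;-|z|^2).
\]
We drop the time index. Let $f$ be the $\CN(m,\eps^2)$ density and let $\tP$ be the tilted law of $(H,S)$. The function $A$ is bounded. Under $\tP$ the fading has Lebesgue density $g_0(h)\E[A(S)^\varrho f(h)^\alpha]/\Phi$, which is $|h|^{2\alpha-2}$ times a bounded, continuous, positive function. Its second moment is finite.

\subsubsection{Upper Bound}

Let $\tW_x$ be the law of $(Y,S)=(Hx+Z,S)$ under $\tP$, so that $D(\tW_x\|\W_x)\le D(\tP\|P)$. Let $\R$ be the product of $\tP_S$ and the Lebesgue density
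\[
\frac{1}{\pi N(1+|y|^2)}\exp\Bigl\{\frac{M}{1+|y|^2}+M\min\Bigl\{\frac{|y|^2}{\beta},1\Bigr\}-\frac{|y|^2}{\beta}\Bigr\},
\]
where $N$ normalizes and $M$ is a constant to be chosen. For $|y|^2\le\beta$ the exponential differs from $1$ by $O((1+|y|^2)^{-1}+|y|^2/\beta)$, and the region $|y|^2>\beta$ contributes $O(1)$ to $N$. Thus $N=\log\beta+O(1)$.

Put $\tilde h=-\tE[\log\tp]$. The differential entropy of $Y$ given $S$ is at least that of $Hx$ given $S$, namely $\tilde h+\tE[\log\pi|Hx|^2]$. It is also at least $\log\pi e$. Apply Jensen's inequality, conditionally on $H$, to the concave function $u\mapsto\log(1+u)-M/(1+u)$ of $u=|Y|^2$. We obtain
\[
D(\tW_x\|\R)\le\log N-\tilde h+T_1+T_2,
\]
where $T_2=\tE[|Y|^2/\beta-M\min\{|Y|^2/\beta,1\}]$ and
\[
T_1=\begin{cases}
\tE\bigl[\log(1+2/|Hx|^2)-M/(2+|Hx|^2)\bigr],&|x|\ge1,\\
\tilde h-1+\tE\bigl[\log(2+|H|^2)-M/(2+|H|^2)\bigr],&|x|<1.
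\end{cases}
\]
For $|x|\ge1$, the form of the density of $H$ gives
\[
\tE\log\Bigl(1+\frac2{|Hx|^2}\Bigr)\le C|x|^{-2\alpha},\qquad
\tE\frac1{2+|Hx|^2}\ge\frac13\tP[|Hx|\le1]\ge c|x|^{-2\alpha}.
\]
Hence $T_1\le0$ for all $x$ once $M$ is large.

Under the average constraint take $\beta=\Es\log\Es$. Then $T_2\le C(1+|x|^2)/\beta$, whose average over a codeword is $O(1/\log\Es)$.

Under the peak constraint take $\beta=1+\Es$ and put $U=|Y|^2/(1+|x|^2)$. Since $1+|x|^2\le\beta$,
\[
T_2\le\frac{1+|x|^2}{\beta}\,\tE[U-M\min\{U,1\}].
\]
Here $\tE[U]\le C$. Also $U\ge1$ when $|H|\ge1$, $|Z|\ge1$, and $\operatorname{Re}(Hx\bar Z)\ge0$, an event of probability at least $c$. So $T_2\le0$ for large $M$.

In both cases \eqref{eq:dual}, applied to the product laws, and \eqref{eq:var} give
\[
E_0(\varrho,\Es)\le\chi(\varrho)+\varrho\log\bigl(\log\beta+O(1)\bigr)+O(1/\log\Es),
\]
which is the claimed upper bound.

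\subsubsection{Lower Bound}

Take $a_0=2/(\alpha\eps^2)$. Under the peak constraint take $a_1=\Es$. Under the average constraint take $a_1=\frac12\Es\log\Es$. In the latter case $\E|X|^2\le a_1/L<\Es$ for large $\Es$, so for large $n$ conditioning on admissibility lowers $E_0^{(n)}$ by at most $(1+\varrho)\log2$. In both cases $L=\log\beta+O(1)$.

Write $u=|v-m|^2/\eps^2$. For $\tau\le1/a_0$, the ratio of the $\CN(m,\eps^2+\tau)$ density to $f$ is at most $e^{\tau u/\eps^2}\le1+a_0\tau e^{\alpha u/2}$. Since $\E[a_0/|X|^2]\le1/L$, the conditional density of $V=H+Z/X$ is at most $(1+e^{\alpha u/2}/L)f$. Now \eqref{eq:holder}, with $t=0$ and $g=\tp$, gives
\[
\Phi(V)\le\Phi(H)+\frac1L\E\Bigl[A(S)^\varrho\int g_0f^\alpha e^{\alpha u/2}\dd v\Bigr]\le\Phi(H)+\frac CL ,
\]
because $f^\alpha e^{\alpha u/2}$ is a constant multiple of $e^{-\alpha u/2}$. Proposition~\ref{pr:low} completes the proof. \qed

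\subsection{The Reliability Function}

We prove Theorem~\ref{th:rel}. The lower bound is \eqref{eq:gal}. The function $\chi$ is concave, since $\log\Phi$ is convex in $\varrho$, and so $\chi'$ is continuous. The upper bound follows the pattern of the G\"artner--Ellis theorem.

Fix $\varrho\in(0,1)$ with $\chi'(\varrho)<r$. Let $0<\eta<\min\{\varrho,1-\varrho\}$ be so small that
\begin{equation}\label{eq:eta}
\chi(\varrho)-\chi(\varrho-\eta)+3\eta^2<\eta r .
\end{equation}
Take $\bV=\bH^{1/\Es}$ under \eqref{eq:tail}, and $\bV=\bH$ in the Gaussian case. Let $\Phi^\pm$ and $\tp_\pm$ denote $\Phi(\bV)$ and $\tp$ at the parameters $\varrho\pm\eta$. As $\bV$ has a conditional density, $\E[\tp_\pm^{-(\varrho\pm\eta)}]=\Phi^\pm$. For every large $\Es$, Theorems~\ref{th:main} and~\ref{th:plain} provide infinitely many $n$ with
\[
\tfrac1n\log\Phi\ge-\chi(\varrho)-\eta^2,\qquad\tfrac1n\log\Phi^\pm\le-\chi(\varrho\pm\eta)+\eta^2 .
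\]
We restrict attention to these $n$. By \eqref{eq:tight} they satisfy $\tE[\Lambda]\le Cn$.

First we bound $D=D(\tP\|P)$. By \eqref{eq:var}, the nonnegativity of divergence, and the inequality $\tE[G]\le D+\log\E[e^G]$,
\[
\frac{D+\log\Phi}{\varrho}=-\tE[\log\tp]\le-\tE[\log\tp_+]\le\frac{D+\log\Phi^+}{\varrho+\eta}.
\]
Rearranging,
\begin{equation}\label{eq:D}
\frac Dn\le\chi(\varrho)-\varrho\,\frac{\chi(\varrho+\eta)-\chi(\varrho)}{\eta}+3\eta .
\end{equation}

Next we bound $\imath$. Markov's inequality gives $\tP[\tp_->n\tp]\le1/n$. Since $\mathrm d\tP/\mathrm dP=\tp^{-\eta}\tp^{-(\varrho-\eta)}/\Phi$,
\[
\tP\bigl[\tp>e^{n(r-\eta)},\ \tp_-\le n\tp\bigr]\le ne^{-n\eta(r-\eta)}\Phi^-/\Phi ,
\]
which tends to zero by \eqref{eq:eta}. With $t=(\log\Es)^{-1/2}$ we also have $\tP[t\Lambda>n\sqrt t]\le C\sqrt t$. So for large $\Es$ and $\xi=n(\log\log\Es+r-\eta/2)$,
\[
\varliminf_n\tP[\imath\le\xi]\ge1-C\sqrt t .
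\]
At the rate in question $e^\xi/M\to0$. By \eqref{eq:conv} and \eqref{eq:D}, letting $\Es\to\infty$ and then $\eta\to0$,
\[
\varlimsup_{\Es\to\infty}E(\log\log\Es+r,\Es)\le\chi(\varrho)-\varrho r+\varrho\bigl(r-\chi'(\varrho)\bigr).
\]
The last term tends to zero as $\varrho$ decreases to $\inf\{\varrho>0:\chi'(\varrho)<r\}$. This proves the upper bound.

In the memoryless case, $e^{-\chi(\varrho)}=\E[A(S)^{1+\varrho}]$ is positive and finite for all $\varrho>0$. It is an average of convex differentiable functions of $\varrho$, and it is therefore differentiable by monotone convergence of the difference quotients. \qed

\subsection{Rayleigh Fading with an Arbitrary Spectrum}

We prove Theorem~\ref{th:prelog}. Let $K$ be the covariance of $\bH$ and let $\Psi(u)=\int\log(1+uF')$. By dominated convergence $\Psi(u)/\log u\to b$ as $u\to\infty$. Appendix~\ref{app:det} shows that for $U=\diag(u_1,\dots,u_n)\succeq0$,
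\begin{equation}\label{eq:det}
\log\det(I+UK)\ge\sum_k\Psi(u_k).
\end{equation}

\subsubsection{Upper Bound}

Let $u_k=|x_k|^2$. First take $\tW_\bx=\R=\W_{\mathbf 0}$ in \eqref{eq:dual}. With $B=\diag(\max\{1,u_k/\Es\})$,
\[
D(\W_{\mathbf 0}\|\W_\bx)\le\log\det(I+UK)\le\log\det(I+\Es BK)\le\log\det B+\log\det(I+\Es K).
\]
Since $\log\det B\le n$, \eqref{eq:szego} gives $E_0(\varrho,\Es)\le1+\Psi(\Es)$. The pre-log is thus at most $b$.

Next fix $\eta>0$, take $\tW=\W$, and let $\R$ be IID with density $(\eta/\pi)(1+|y|^2)^{-1-\eta}$. We have $\Psi(u)\ge(b-\eta)\log(2+u)-C$. By \eqref{eq:det} and Jensen's inequality,
\[
D(\W_\bx\|\R)\le Cn+\sum_k\bigl\{(1+\eta)\log(2+u_k)-\Psi(u_k)\bigr\}\le Cn+n(1-b+2\eta)\log(2+\Es).
\]
The pre-log is thus also at most $\varrho(1-b)$.

\subsubsection{Lower Bound}

Take $a_0=\Es/e$ and $a_1=\Es$, so that $L=1$. Put $\tau=e/\Es$ and $\mathbf G\sim\CN(\mathbf 0,K+\tau I)$. The density of $\bH+\mathbf Z/\mathbf X$ is at most $e^n$ times that of $\mathbf G$. By Proposition~\ref{pr:low} and \eqref{eq:A},
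\[
E_0^{(n)}(\varrho,\Q)\ge-Cn-\varrho\log\det(K+\tau I)-(1+\varrho)\log\E\prod_k|G_k|^{-2(1-\alpha)} .
\]
By \eqref{eq:szego}, $\frac1n\log\det(K+\tau I)\to\log\tau+\Psi(1/\tau)=-(1-b+o(1))\log\Es$.

Fix $\eta>0$ and let $b'$ be the measure of $\{F'\ge\eta\}$. We use the identities
\[
|z|^{-2(1-\alpha)}=\int_0^\infty\frac{u^{-\alpha}e^{-u|z|^2}}{\Gamma(1-\alpha)}\dd u,\qquad
\E\,e^{-\sum u_k|G_k|^2}=\frac1{\det(I+U(K+\tau I))},
\]
and apply \eqref{eq:det} to the spectral density $F'+\tau$. This yields
\[
\Bigl(\E\prod_k|G_k|^{-2(1-\alpha)}\Bigr)^{1/n}\le C\int_0^\infty\frac{u^{-\alpha}\dd u}{(1+\eta u)^{b'}(1+\tau u)^{1-b'}}\le C\Es^{(1-\alpha-b')^+}\log\Es ,
\]
where we split the integral at $1$ and $1/\tau$. The pre-log is thus at least $\varrho(1-b)-(\varrho-(1+\varrho)b')^+$. As $\eta\to0$ this tends to $\min\{b,\varrho(1-b)\}$. \qed

\appendix

\section{Derivation of \eqref{eq:cell}}\label{app:cell}

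Let $\delta<1$, substitute $v=\delta z$ with $z=j+u$, and let $B$ be the centered unit square. The integral in \eqref{eq:cell}, divided by $\mu(j)$, equals
\[
\int\frac{1+|j|^2}{|z|^2}\,e^{-t\lambda(\delta z)}\,e^{-\dist(u,B)/(\varrho\delta)}\dd u .
\]
Where $|z|\ge\delta^{-1/2}$, the product of the first two factors is at most $\delta+(1+\sqrt\delta|u|)^2$. The resulting bound does not depend on $j$, and by dominated convergence it tends to the area of $B$, which is $1$.

Where $|z|<\delta^{-1/2}$ we use
\[
1+|j|^2\le(3+2|u|^2)\max\{1,|z|^2\},\qquad e^{-t\lambda(\delta z)}\le\delta^t\min\{1,|z|^{2t}\}.
\]
This region contributes at most
\[
\delta^t\int(3+2|u|^2)\max\{1,|j+u|^{2t-2}\}\,e^{-\dist(u,B)/\varrho}\dd u .
\]
The singularity is integrable, so the last integral is bounded uniformly in $j$. The total is therefore at most $1+o(1)$ as $\delta\to0$, uniformly in $j$, which proves \eqref{eq:cell}.

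\section{Proof of Theorem~\ref{th:plain}(c)}\label{app:ex}

Neither example has side information. For the first, let $0<q<q'<\varrho$ and let the fading be IID with $\Pr[H_1=e^{-l/2}]$ proportional to $l^{-1-q'}$, $l\ge1$. Then $\E[\lambda(H_1)^q]<\infty$ and $\Phi(H_1)=0$, so \eqref{eq:plain} predicts $\chi(\varrho)=+\infty$. In \eqref{eq:dual} let $\tW_\bx=\R$ be the law of $\mathbf Z$. Conditioning the fading on $|H_k|^2\le1/\Es$ for all $k$ and using the chain rule gives
\[
D(\tW_\bx\|\W_\bx)\le-n\log\Pr[|H_1|^2\le1/\Es]+\|\bx\|^2/\Es .
\]
Hence $E_0(\varrho,\Es)\le q'\log\log\Es+O(1)$, and in fact $\chi(\varrho)=-\infty$.

For the second, consider a Markov chain on $\{1,2,\dots\}$. In state $l$, with probability $\eta/l$ the state is redrawn according to the probabilities $2^{-l'}$, and otherwise it is kept. The chain is irreducible and aperiodic, with stationary law proportional to $l2^{-l}$. We start it in that law. Given the states, let the $H_k$ be independent, with $H_k$ in state $l$ being $\nu$-uniform on
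\[
\{h:1\le|h|^2\le e,\ \sin(l\arg h)>0\},
\]
a set of measure $1/2$. The fading is stationary and ergodic. Its differential entropy rate is finite because $p\le2^n$. Subadditivity of $u\mapsto u^\alpha$ over the state sequences gives
\[
\int p^\alpha\dd\nu\le C\Bigl(1+\eta^\alpha\sum_l2^{-l\alpha}\Bigr)^n2^{-n(1-\alpha)} .
\]
For small $\eta$ the right-hand side of \eqref{eq:plain} is therefore strictly positive.

Now fix $\delta$, and let $G$ be $\nu$-uniform on the whole annulus $1\le|h|^2\le e$. The chain spends $n$ steps in state $l$ with probability at least $l2^{-l-1}(1-\eta/l)^n$. As $l\to\infty$, the probability in state $l$ of each of the finitely many relevant squares tends to its probability under $G$. Hence $\phi(\delta)\ge\log\Phi(G^\delta)$. By Fatou's lemma, $\varliminf_{\delta\to0}\Phi(G^\delta)\ge\Phi(G)=1$. Theorem~\ref{th:main} now gives $\chi(\varrho)\le0$, so \eqref{eq:plain} fails.

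\section{Proof of \eqref{eq:det}}\label{app:det}

When the nonzero $u_k$ are equal, the inequality is contained in the work of Sethuraman and Hajek \cite{SH}. For the general case we use the Gaussian form of the relation between information and estimation error \cite{GSV}. The derivative
\[
\frac{\partial}{\partial u_k}\log\det(I+UK)=\bigl[K(I+UK)^{-1}\bigr]_{kk}
\]
is the minimum mean squared error in estimating $H_k$ from $\{\sqrt{u_l}H_l+Z_l\}_{l=1}^n$. If all $u_l\le u$, these observations are a degraded version of $\{\sqrt uH_l+Z_l\}_{l\in\mathbb Z}$. The error is then at least the Wiener smoothing error $\int F'/(1+uF')=\Psi'(u)$. Writing $U_u=\diag(\min\{u_k,u\})$, we thus have for almost every $u>0$
\[
\frac{\mathrm d}{\mathrm du}\log\det(I+U_uK)\ge\#\{k:u_k>u\}\,\Psi'(u).
\]
Integration over $u>0$ gives \eqref{eq:det}.

\end{document}
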